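\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\p{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.}\quad #2\par\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Large data global solution of the 3D RVM system with cylindrical
symmetry: a proof by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Wang's theorem on the $3D$ relativistic
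Vlasov--Maxwell system: cylindrically symmetric, polynomially decaying data of
any size generate a global solution, whose electromagnetic field grows at most
polynomially. The proof takes place in physical space. We select a short time
interval on which a fast particle is away from the axis and has an almost
constant direction, freeze that direction, and integrate by parts once. The
remainder is controlled by the conservation of energy and of angular momentum.
\end{abstract}

\section{Introduction}

A collisionless plasma of one species is described by the $3D$ relativistic
Vlasov--Maxwell system,
\begin{equation}\label{RVM}
(\textup{RVM})\qquad\left\{\begin{array}{l}
\p_t f+\hat v\cdot\nabla_x f+(E+\hat v\times B)\cdot\nabla_v f=0,\\[2pt]
\nabla\cdot E=4\pi\int_{\R^3}f\,dv,\qquad \nabla\cdot B=0,\\[2pt]
\p_tE=\nabla\times B-4\pi\int_{\R^3}\hat v f\,dv,\qquad \p_tB=-\nabla\times E.
\end{array}\right.
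\end{equation}
Here $f(t,x,v)\ge0$, $\jp v=(1+|v|^2)^{1/2}$ and $\hat v=v/\jp v$. Initial data
are always assumed to satisfy $f_0\ge 0$ and the two divergence constraints.

Wang \cite{WangI,WangII} solved the large data problem for \eqref{RVM} under
cylindrical symmetry. Our purpose is to reprove that theorem by an elementary
argument.

\begin{theorem}\label{main}
Let $s\ge6$ be an integer and let $E_0,B_0\in H^s(\R^3)$. Assume that
\begin{equation}\label{decay}
\sum_{|\alpha|\le s}\|(1+|x|+|v|)^{N_0}\nabla_{x,v}^\alpha f_0\|_{L^2_{x,v}}<\infty,
\qquad N_0=10^{10},
\end{equation}
and that, for every rotation $R$ about the $x_3$-axis,
\begin{equation}\label{sym}
f_0(Rx,Rv)=f_0(x,v),\qquad E_0(Rx)=RE_0(x),\qquad B_0(Rx)=RB_0(x).
\end{equation}
Then \eqref{RVM} has a global solution with
$(f(t),E(t),B(t))\in H^s(\R^6)\times H^s(\R^3)\times H^s(\R^3)$, and
\[
\|(E(t),B(t))\|_{L^\infty_x}\le C(1+t)^{1200},
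\]
where $C$ depends only on the data.
\end{theorem}

\begin{remark}
Two results are quoted: the Glassey--Strauss formula \eqref{GS} and the local
theory in Theorem \ref{LS}. No estimate from \cite{WangI,WangII,OAI} is assumed.
The exponent $1200$ has not been optimized.
\end{remark}

\subsection{Previous results}

Glassey--Strauss \cite{GS} proved that a classical solution persists while its
momentum support is bounded. Luk--Strain \cite{LS1} showed that it is enough to
bound the projection of this support onto a plane. They combined the energy flux
through light cones with a change of variables due to Pallard \cite{Pal}. For
data without compact support we use the following result, which is contained in
\cite{LS2} (Theorem 1.4, Remark 1.5 and Theorem 3.1 of arXiv:1406.0169).

\begin{theorem}[Luk--Strain]\label{LS}
Let $s\ge5$ and $w_3=\jp v^{3/2}\log(1+\jp v)$. Suppose that $E_0,B_0\in H^s$ and
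$w_3\nabla^\alpha_{x,v}f_0\in L^2$ for $|\alpha|\le s$. Suppose also that each of
\[
\jp v^3f_0,\qquad \jp v^3|\nabla f_0|,\qquad w_3^2|\nabla f_0|^2,\qquad
\jp v|\nabla^2f_0|
\]
lies in $L^\infty_xL^1_v$ after it is replaced by its supremum over phase space
balls of any fixed radius. Then \eqref{RVM} has a unique classical solution on a
maximal interval $[0,T_*)$, on which the above Sobolev norms are locally bounded.
If $T_*<\infty$, then $(E,B)$ is unbounded on $[0,T_*)\times\R^3$.
\end{theorem}

Large data global existence was first obtained in reduced dimensions; see
Glassey--Schaeffer \cite{GSch}, where a conserved component of the canonical
momentum is used. Wang's proof of Theorem \ref{main} develops the smoothing
effect along characteristics observed by Klainerman--Staffilani \cite{KS}. It
integrates by parts up to five times on the Fourier side \cite{WangI}, and it
needs a second paper \cite{WangII} for the frequency localized field estimates.

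A recent preprint of OpenAI \cite{OAI} proves global existence without symmetry
for $f_0\in C_c^\infty$. It integrates the retarded force by parts along the
source particles. This creates a term containing the acceleration of the
receiving particle, which is controlled through occupation estimates for the
source trajectories, a count of their direction changes, and a selection of
dyadic ranges. That result does not include Theorem \ref{main}: it requires
compact support and gives no polynomial bound.

We borrow from these works as follows. The majority set, the separate bounds for
the horizontal and the full momentum, and the escape of particles from the axis
are ideas of \cite{WangI}. Lemma \ref{fullmom} is a quantitative form of the
criterion of \cite{LS1}. The identity \eqref{cancel} is a variant of the signed
force identity in \cite[Section 6]{OAI}, and our notation on the light cone
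follows that paper. What we add is the frozen direction in \eqref{cancel}, the
selection of the time interval in Section \ref{secboot}, and the estimates of
Section \ref{secsym}. Because of them, the acceleration of the receiving particle
never appears, and no occupation estimate for individual sources is needed.

\subsection{Notation and preliminaries}

We write $A\lesssim A'$ if $A\le CA'$ with $C$ depending only on the data, and
$A\sim A'$ if $A\lesssim A'\lesssim A$. We put $F=(E,B)$ and
$\xi_\bot=(\xi_1,\xi_2,0)$. All rotations are about the $x_3$-axis.

By \eqref{decay} and Sobolev embedding,
$|\nabla^kf_0|\lesssim(1+|x|+|v|)^{-N_0}$ for $k\le2$. Hence Theorem \ref{LS}
applies, and by uniqueness the solution keeps the symmetry \eqref{sym}. It is
constant along the characteristics
\[
X'=\hat V,\qquad V'=E(t,X)+\hat V\times B(t,X).
\]
Thus $0\le f\lesssim1$. On compact subintervals of $[0,T_*)$, $f$ retains the
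polynomial decay of $f_0$, and $\|F(t)\|_{L^\infty}$ is continuous.

\subsubsection{The representation formula}

Given a vertex $(t,x)$ and a point $(y,v)$ with $0<|x-y|<t$, let
\[
r=|x-y|,\quad n=\frac{x-y}{r},\quad \tau=t-r,\quad q=\jp v,\quad u=\hat v,\quad
d=\theta^2=1-n\cdot u .
\]
We abbreviate $\iint h=\int_{|x-y|<t}\int_{\R^3}h\,dv\,dy$. In such integrals $f$
is evaluated at $(\tau,y,v)$ and the fields at $(\tau,y)$. Set
\[
K=E+u\times B,\qquad G=|E+n\times B|+|n\cdot B| .
\]
The Glassey--Strauss formula \cite{GS} (see \cite{LS2} for decaying data) is
\begin{equation}\label{GS}
\begin{gathered}
F(t,x)=F_{\rm data}(t,x)+\iint(\cE,\,n\times\cE)f,\qquad \cE=\cE_T+\cE_S,\\
\cE_T=\frac{n-u}{q^2d^2r^2},\qquad \cE_S=(K\cdot\nabla_v)\frac{n-u}{rd}.
\end{gathered}
\end{equation}
The term $F_{\rm data}$ consists of a free wave and of $t^{-1}$ times an integral
of $f_0$ over $\{|x-y|=t\}\times\R^3$ against a kernel of size $O(q^2)$. By
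Kirchhoff's formula, $|F_{\rm data}|\lesssim 1+t$.

When the vertex $x=X(t)$ moves along a characteristic, we also write
\[
a=\hat V(t),\qquad D=\phi^2=1-n\cdot a .
\]
Since $\p_t\tau=D>0$ for fixed $y$, we have Pallard's change of variables:
\begin{equation}\label{pallard}
(t,y)\mapsto(\tau,y)\ \text{ is injective, and }\ d\tau\,dy=\phi^2\,dt\,dy .
\end{equation}
We will often use the identity
\begin{equation}\label{polar}
2(1-\xi\cdot\xi')=|\xi-\xi'|^2+(1-|\xi|^2)+(1-|\xi'|^2).
\end{equation}
It gives $2\theta^2=|n-u|^2+q^{-2}$ and $2\phi^2=|n-a|^2+\jp V^{-2}$. In
particular $|n-u|\lesssim\theta$, $|n-a|\lesssim\phi$ and $q\theta\gtrsim1$.

\subsubsection{The majority set and the bootstrap assumption}

Fix $T<T_*$. With a large constant $C_*$ depending only on the data, let
\begin{equation}\label{param}
L=C_*(1+T),\qquad \varepsilon=L^{-10},\qquad Q=\varepsilon^{-12}=L^{120},\qquad
P=L^3Q^2 .
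\end{equation}
Implicit constants never depend on $T$ or $C_*$. A \emph{majority characteristic}
is one which starts in $\{|(x,v)|\le2L\}$. The bootstrap assumption on
$[0,T']\subset[0,T]$ is
\begin{equation}\label{boot}
\|F(t)\|_{L^\infty}\le Q^{10},\qquad\text{and}\qquad
|V_\bot(t)|\le Q,\quad \jp{V(t)}\le P\quad\text{on majority characteristics.}
\end{equation}

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$. Let $g$ be the function that is constant along characteristics and
equals $\chi_0(|(x,v)|/L)f_0$ initially. Then $0\le g\le f$. Under \eqref{boot},
$|v_\bot|\le Q$ and $q\le P$ on the support of $g$.

A \emph{dyadic piece} is a set on which some of the variables $r,q,\theta,\phi$
are restricted to dyadic intervals. On a piece we use the same letter for a
variable and for its dyadic size.

\subsection{An outline of the proof of Theorem \ref{main}}

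\begin{proposition}\label{improve}
If \eqref{boot} holds on $[0,T']$, then it holds there with $Q^{10},Q,P$ replaced
by $Q^{10}/2,Q/2,P/2$.
\end{proposition}

This is proved in Section \ref{secboot}.

\begin{proof}[Proof of Theorem \ref{main}]
The three suprema bounded in \eqref{boot} are continuous in time, and the bounds
are strict at $t=0$. By Proposition \ref{improve}, \eqref{boot} holds on $[0,T]$.
Hence $\|F(T)\|_{L^\infty}\le(C_*(1+T))^{1200}$ for every $T<T_*$, and
Theorem \ref{LS} gives $T_*=\infty$.
\end{proof}

The bounds for $F$ and $\jp V$ are improved by taking absolute values in
\eqref{GS}. The difficulty lies in $V_\bot$. If $|V_\bot|$ doubles from $Q/4$,
then $V$ makes about $1/\varepsilon$ consecutive steps of size
$\sim\varepsilon^2Q$, measured in a norm adapted to its direction. Meanwhile one
horizontal coordinate of $X$ is monotone. So during one of these steps the
horizontal distance travelled is at most about $\varepsilon\log L$ times the
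distance to the axis. The next proposition rules out such a step.

\begin{proposition}\label{key}
Assume \eqref{boot}. Let $Q/4\le w\le P$, $\rho>0$, $b\in\mathbb S^2$, and put
\[
\sigma=\frac{Q}{4w},\qquad \eta=\varepsilon^2\sigma,\qquad
\|\xi\|_b=|\xi\times b|+\varepsilon\sigma|\xi| .
\]
Suppose that on $I=[t_-,t_+]\subset[0,T']$ a characteristic satisfies, with
absolute constants,
\begin{equation}\label{hyp}
\jp V\sim w,\qquad |V_\bot|\sim Q,\qquad |\hat V-b|\lesssim\eta,\qquad
|X_\bot|\ge\rho,\qquad \sigma|I|\le L\varepsilon\rho .
\end{equation}
Then $\|V(t_+)-V(t_-)\|_b\lesssim L^3\varepsilon^{5/2}Q$.
\end{proposition}

This is proved in Section \ref{seckey}. The most singular part of the force is
radiated by particles aimed almost exactly at $X(t)$, that is, with
$\theta\ll\phi$. If $\hat V$ were equal to $b$, this part would be a total
derivative up to a Coulomb type term. Replacing $\hat V$ by $b$ leaves a
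remainder with the small factor $\eta$. The shortness of $I$ then supplies the
gain $\varepsilon^{1/2}$ over the step size.

\subsection{Table of notation and plan of the paper}

\begin{center}
\begin{tabular}{|c|l|}
\hline
$L,\varepsilon,Q,P$ & parameters, see \eqref{param}\\
$g$ & majority part of $f$\\
$q,\ u$ & energy and velocity of a source particle\\
$w,\ a,\ \sigma$ & energy scale, velocity and horizontal speed scale of $(X,V)$\\
$\theta,\ \phi$ & angular distances of $u$ and of $a$ from the light ray $n$\\
$b,\ \eta$ & frozen direction and its accuracy\\
$\rho$ & lower bound for the distance from $X$ to the axis\\
\hline
\end{tabular}
\end{center}

Section \ref{secrough} collects the consequences of the conservation laws and
improves the bounds for $F$ and $\jp V$. Section \ref{secboot} deduces
Proposition \ref{improve} from Proposition \ref{key}, and Section \ref{seckey}
proves the latter. From now on \eqref{boot} is assumed and all times lie in
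$[0,T']$.

\section{Conservation laws and rough estimates}\label{secrough}

\subsection{Energy and angular momentum}

\begin{lemma}\label{flux}
We have $\|F(\tau)\|_{L^2}\lesssim1$. For every vertex $(t,x)$ and every
$\delta\in(0,\infty]$,
\begin{equation}\label{cone}
\int_{r<t,\ |x_\bot-y_\bot|\le\delta}\Big(G^2+\int q\theta^2f\,dv\Big)dy
\lesssim\min\{1,\delta/|x_\bot|\}.
\end{equation}
For every $\beta\in[-1,1]$ and every interval $J$,
\begin{equation}\label{slab}
\int_{\tau-\beta y_3\in J}q(1-\beta u_3)f(\tau,y,v)\,dv\,dy\,d\tau\lesssim|J| .
\end{equation}
\end{lemma}

\begin{proof}
The densities
\[
\mathfrak e=\frac{|F|^2}{8\pi}+\int qf\,dv,\qquad
\mathfrak p=\frac{E\times B}{4\pi}+\int vf\,dv
\]
satisfy $\p_t\mathfrak e+\nabla\cdot\mathfrak p=0$ and
$|\mathfrak p|\le\mathfrak e$. If $h:\R^3\to[0,T']$ is $1$-Lipschitz, then
\[
\nabla_y\cdot\int_0^{h(y)}\mathfrak p\,d\tau
=\mathfrak e(0,y)-(\mathfrak e-\mathfrak p\cdot\nabla h)(h(y),y).
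\]
Since $\mathfrak p\in L^1([0,T']\times\R^3)$, testing against expanding cutoffs
gives
\begin{equation}\label{graph}
\int(\mathfrak e-\mathfrak p\cdot\nabla h)(h(y),y)\,dy
=\int\mathfrak e(0,y)\,dy\lesssim1 .
\end{equation}
The integrand is nonnegative. So, by truncation, the upper bound holds for any
real $1$-Lipschitz $h$ if we integrate over $\{0<h<T'\}$.

Constant $h$ gives the $L^2$ bound. Taking $h=c+\beta y_3$ and integrating over
$c\in J$ gives \eqref{slab}. For $h=t-|x-y|$ we have $\nabla h=n$, and the
integrand equals
\[
\frac{|E+n\times B|^2+|n\cdot B|^2}{8\pi}+\int q\theta^2f\,dv .
\]
This proves \eqref{cone} with the bound $1$.

If $\delta\le|x_\bot|$, let $k=\lfloor|x_\bot|/\delta\rfloor$ and let
$x^1,\dots,x^k$ be the rotations of $x$ by multiples of $2\pi/k$. They have equal
heights, and their mutual distances exceed $2\delta$. Hence
$h=\max_j(t-|x^j-y|)$ equals $t-|x^j-y|$ on the cylinder
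$|x^j_\bot-y_\bot|\le\delta$. By symmetry these $k$ disjoint cylinders contribute
equally to \eqref{graph}, and \eqref{cone} follows.
\end{proof}

\begin{lemma}\label{volume}
Fix $(\tau,y)$, $n$ and the dyadic sizes of $q,\theta$. Let $m$ be the measure of
the set of $v$ in this piece with $g(\tau,y,v)>0$, and let $\lambda=\theta+Q/q$.
Then $m=0$ unless $|n_\bot|\lesssim\lambda$, and
\begin{equation}\label{vol}
m\lesssim\min\{q^3\theta^2,qQ^2\},\qquad \lambda^2m\lesssim\theta^2qQ^2,
\end{equation}
\begin{equation}\label{angmom}
m\lesssim L^2qQ/|y_\bot| .
\end{equation}
Moreover, for $|\xi|\le1$,
\begin{equation}\label{interp}
\Big(\int_{\jp v\sim q}f\,dv\Big)^2\lesssim q^2\int\jp v(1-\xi\cdot u)f\,dv .
\end{equation}
\end{lemma}

\begin{proof}
For $|\xi|\le 1$, the set $\{\jp v\sim q,\ 1-\xi\cdot u\le\delta\}$ has measure
$O(q^3\delta)$. Together with $|v_\bot|\le Q$ and $|n-u|\lesssim\theta$, this
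gives the first assertion and \eqref{vol}. It also gives
\[
\int_{\jp v\sim q}f\,dv\lesssim q^3\delta
+\frac1{q\delta}\int\jp v(1-\xi\cdot u)f\,dv .
\]
Optimizing in $\delta$ yields \eqref{interp}.

For \eqref{angmom}, let
\[
Z=(-x_2,x_1,0),\qquad
\Lambda(t,x)=\int_0^{|x_\bot|}B_3(t,\varrho,0,x_3)\,\varrho\,d\varrho .
\]
The symmetry, $\nabla\cdot B=0$ and Faraday's law give $\nabla\Lambda=Z\times B$
and $\p_t\Lambda=-Z\cdot E$. Hence $Z(X)\cdot V+\Lambda(t,X)$ is constant along
characteristics. On majority characteristics its value is $O(L^2)$. So at
$(\tau,y)$ the azimuthal component of $v$ lies in an interval of length
$O(L^2/|y_\bot|)$. The radial and vertical components are $O(Q)$ and $O(q)$.
\end{proof}

\subsection{Rough estimates of the field and of the full momentum}

We first recall the standard bounds for the kernels.

\begin{lemma}\label{kernel}
We have $n\cdot\cE_S=0$ and
\[
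|\cE_T|\lesssim\frac1{q^2\theta^3r^2},\qquad
|\cE_S|\lesssim\frac{G+\theta^2|B|}{q\theta^2r},\qquad
|K\cdot\nabla_vd|\lesssim\frac{\theta(G+\theta^2|B|)}q .
\]
\end{lemma}

\begin{proof}
The bound for $\cE_T$ is immediate. Write $K=(E+n\times B)+(u-n)\times B$ and note
that $n\times((u-n)\times B)=(n\cdot B)(u-n)+dB$. Then
\[
|K|\lesssim G+\theta|B|,\qquad |(n-u)\cdot K|\lesssim\theta G,\qquad
|n\times K|\lesssim G+\theta^2|B| .
\]
Since $q(K\cdot\nabla_v)u=K-(u\cdot K)u$, we have
\begin{align*}
-q\,K\cdot\nabla_vd&=(n-u)\cdot K+d\,u\cdot K,\\
qrd^2\,\cE_S&=((n-u)\cdot K)(n-u-dn)+d\,n\times(n\times K).
\end{align*}
The remaining assertions follow.
\end{proof}

Next we remove the tail. We have $f-g\lesssim L^{-N_0}$ everywhere. By
\eqref{boot}, momenta change by at most $2LQ^{10}$, so $f\lesssim|v|^{-N_0}$ for
$|v|\ge Q^{11}$. Together these give $f-g\lesssim Q^{-20}q^{-10}$. Since
$|\cE|\lesssim q(r^{-2}+Q^{10}r^{-1})$, formula \eqref{GS} becomes
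\begin{equation}\label{GSg}
F(t,x)=\iint(\cE,\,n\times\cE)g+O(L).
\end{equation}

\begin{lemma}\label{field}
$\|F(t)\|_{L^\infty}\le Q^{10}/2$.
\end{lemma}

\begin{proof}
Let $\mathcal Wh(t,x)=\int_{r<t}h(\tau,y)r^{-1}dy$. By Lemma \ref{kernel},
\[
|\cE|\lesssim\frac q{r^2}+\frac{qG}r+\frac{|B|}{qr}.
\]
Also $\int qg\,dv\lesssim P^3$ and $\int q^{-1}g\,dv\lesssim Q^2\log P\lesssim P$.
So \eqref{GSg} and \eqref{cone} give
\[
|F|\lesssim LP^3+P\,\mathcal W|F| .
\]
We insert this inequality into itself. We have $\mathcal W1\lesssim L^2$. The
operator $\mathcal W^2=(4\pi)^2\Box^{-2}$ has the kernel
$2\pi\mathbf 1_{|x-y|<t-\tau}$, so the $L^2$ bound gives
$\mathcal W^2|F|\lesssim L^{5/2}$. Therefore $|F|\lesssim L^3P^4=L^{15}Q^8$,
which suffices when $C_*$ is large.
\end{proof}

\begin{lemma}\label{fullmom}
On majority characteristics, $\jp V\le P/2$.
\end{lemma}

\begin{proof}
We have $\jp V'=a\cdot E(t,X)$. Consider the times at which $\jp V\ge P/4$, and
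fix the dyadic sizes of $q\le P$ and $\theta$. On the support of $g$,
$|a\times n|\lesssim|a_\bot|+|n_\bot|\lesssim\lambda$. Also
$|a\times n|\lesssim\phi$. Since $\cE_S\perp n$,
\[
|a\cdot\cE|\lesssim\frac1{q^2\theta^3r^2}+\frac{\lambda G}{q\theta^2r}
+\frac{\phi|B|}{qr}.
\]
The integral of $r^{-2}$ over $\{r<t,\ |n_\bot|\lesssim\lambda\}$ is
$O(L\lambda^2)$. By \eqref{vol} and \eqref{cone}, at each time the first two
terms contribute
\[
\lesssim\frac{L\lambda^2m}{q^2\theta^3}+\frac{L^{1/2}\lambda^2m}{q\theta^2}
\lesssim LQ^2 .
\]
By \eqref{pallard}, the time integral of the contribution of the third term is
\[
\lesssim\frac mq\Big(\int\!\!\int\phi^2|B|^2dy\,dt\Big)^{1/2}
\Big(\int\!\!\int r^{-2}dy\,dt\Big)^{1/2}\lesssim L^{3/2}Q^2 .
\]
There are $O(\log^2L)$ pieces. Thus $\jp V\le P/4+O(L^2Q^2\log^2L)\le P/2$.
\end{proof}

\section{Bootstrap argument: Proof of Proposition \ref{improve}}\label{secboot}

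In view of Lemmas \ref{field} and \ref{fullmom}, only $V_\bot$ remains. Suppose
that a majority characteristic has $|V_\bot(t^*)|=Q/2$. Choose $t_0<t^*$ with
$|V_\bot(t_0)|=Q/4$. Put $w=\jp{V(t_0)}$ and $b_0=V(t_0)/|V(t_0)|$, and define
$\sigma,\eta$ as in Proposition \ref{key}.

\step{1}{Dividing the time interval.}

Since $|(b_0)_\bot|\le2\sigma$, every vector $\xi$ satisfies
\[
|\xi|\le\frac{\|\xi\|_{b_0}}{\varepsilon\sigma},\qquad
|\xi_\bot|\le|\xi\times b_0|+2\sigma|\xi|\le\frac{3\|\xi\|_{b_0}}\varepsilon .
\]
Let $t_{k+1}$ be the first time after $t_k$ at which
\begin{equation}\label{stepsize}
\|V(t_{k+1})-V(t_k)\|_{b_0}=\eta w=\varepsilon^2Q/4 .
\end{equation}
During the first $N=\lfloor1/(30\varepsilon)\rfloor$ steps,
\begin{equation}\label{box}
\|V-V(t_0)\|_{b_0}\le\frac{\varepsilon\sigma w}{30},\qquad
|V-V(t_0)|\le\frac w{30},\qquad |V_\bot-V_\bot(t_0)|\le\frac Q{40}.
\end{equation}
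The last bound fails at $t^*$, so $t_1,\dots,t_N$ exist and precede $t^*$. On
$[t_0,t_N]$ we have $\jp V\sim w$ and $|V_\bot|\sim Q$. Since $|V'|\le 2Q^{10}$,
each step lasts at least $Q^{-10}$.

\step{2}{Selecting a step far from the axis.}

Let $\mathbf e$ be the direction of $V_\bot(t_0)$. By \eqref{box},
$(X\cdot\mathbf e)'\ge\sigma/2$ on $[t_0,t_N]$. If $\bar t$ minimizes
$|X\cdot\mathbf e|$ on this interval, then
\[
|X_\bot(t)|\ge\sigma|t-\bar t|/2,\qquad t\in[t_0,t_N].
\]
At least half of the points $t_k$ lie on one side of $\bar t$. List their
distances from $\bar t$ as $\delta_0<\dots<\delta_j$. Then
$j\gtrsim1/\varepsilon$, $\delta_1\ge Q^{-10}$ and $\delta_j\le L$. So for some
$1\le i<j$,
\[
\delta_{i+1}/\delta_i\le(LQ^{10})^{1/(j-1)}\le1+C\varepsilon\log L .
\]
Let $I=[t_-,t_+]$ be the corresponding step, and let $\rho=\sigma\delta_i/2$.
Then $|X_\bot|\ge\rho$ on $I$, and $\sigma|I|\le L\varepsilon\rho$.

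\step{3}{Freezing the direction.}

Let $b=V(t_-)/|V(t_-)|$. By \eqref{box}, $|b-b_0|\lesssim\varepsilon\sigma$, so
the norms $\|\cdot\|_b$ and $\|\cdot\|_{b_0}$ are comparable. On $I$ we therefore
have $|V\times b|\lesssim\eta w$ and $V\cdot b>0$. Hence
$|\hat V-b|\lesssim\eta+w^{-2}\lesssim\eta$, and \eqref{hyp} holds.
Proposition \ref{key} and \eqref{stepsize} now give
\[
\varepsilon^2Q\lesssim L^3\varepsilon^{5/2}Q=L^{-2}\varepsilon^2Q .
\]
This is false when $C_*$ is large, which proves Proposition \ref{improve}.\qed

\section{Integration by parts: Proof of Proposition \ref{key}}\label{seckey}

In this section the vertex is $(t,X(t))$ with $t\in I$, and
$\|\cdot\|=\|\cdot\|_b$. We define
\[
\nu=\phi+\varepsilon\sigma,\qquad \omega=\nu\min\{1,\eta/\phi\},\qquad
\Phi=\phi+\sigma,\qquad \cN=\{\theta\le\max(\phi/10,\eta)\}.
\]
From \eqref{hyp} and \eqref{param},
\begin{equation}\label{basic}
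|a_\bot|\sim|b_\bot|\sim\sigma,\qquad \jp V^{-1}\le\eta,\qquad
\sigma|I|\le\rho,\qquad \|n\|+\|a\|\lesssim\nu\le\frac{\phi+\eta}\varepsilon .
\end{equation}
Since $\omega\lesssim\eta+\varepsilon\sigma\eta/(\phi+\eta)$ and
$\eta=\varepsilon^2\sigma$, we also have
\begin{equation}\label{omega}
\omega\lesssim\sigma,\qquad \omega^2\min\{\phi+\eta,\sigma\}\lesssim\eta^2\sigma .
\end{equation}

\subsection{Reduction to five kernels}

\begin{lemma}\label{reduction}
We have
\[
\|V(t_+)-V(t_-)\|\lesssim L^2+\sup_{t\in I}\iint\frac{\theta g}{\varepsilon r}
+\sum_{i=1}^5\int_I\iint\cK_i\,g\,dt,
\]
where the radiation type kernels are
\[
\cK_1=\frac{G+\phi|B|}{\varepsilon qr},\qquad
\cK_2=\mathbf 1_{\cN}\frac{\omega\phi\,G}{q\theta^2r},
\]
and the Coulomb type kernels are
\[
\cK_3=\frac{\mathbf 1_{\phi\lesssim\theta}}{q^2\theta^2r^2},\qquad
\cK_4=\mathbf 1_{\cN}\frac{\omega\phi}{q^2\theta^3r^2},\qquad
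\cK_5=\mathbf 1_{\cN\cap\{\phi\ge\eta\}}\frac\nu{r^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{GSg},
\[
V'=\iint\cK g+O(L),\qquad \cK=\cE+a\times(n\times\cE)=D\cE+(a\cdot\cE)n .
\]

\step{1}{Transport on the moving cone.}

Use the variable $z=X(t)-y=rn$, and define
\[
\cD=(da-Du)\cdot\nabla_z,\qquad \cL=\cD+D\,K\cdot\nabla_v .
\]
The vector field $\cL$ is divergence free in $(z,v)$, because
$a\cdot\nabla_zd=u\cdot\nabla_zD$ and $\nabla_v\cdot K=0$. Let
$\tilde g(t,z,v)=g(t-|z|,X(t)-z,v)$. Since $(da-Du)\cdot n=d-D$, the chain rule
gives
\[
d\,\p_t\tilde g+\cL\tilde g=D(\p_\tau g+u\cdot\nabla_yg+K\cdot\nabla_vg)=0 .
\]
Let $\psi(z,v)$ be smooth for $z\ne0$ and homogeneous of degree $-1$ in $z$. We
multiply by $\psi$ and integrate over $0<|z|<t$. The origin contributes nothing,
by homogeneity, and we obtain
\begin{equation}\label{ibp}
\p_t\iint d\,\psi\,g=\iint(\cL\psi)g+\int_{|z|=t}\int D\psi\,\tilde g\,dv\,dS_z .
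\end{equation}

\step{2}{The cancellation.}

Put
\[
D_b=1-n\cdot b,\qquad \gamma=1-u\cdot b,\qquad \gamma'=1-a\cdot b,\qquad
c=a-\frac D{D_b}b .
\]
For $n\ne b$ define
\[
\Pi\xi=\xi+\frac{b\cdot\xi}{D_b}n,\qquad
\zeta=\Pi(n-u)=\frac\gamma{D_b}n-u,\qquad \psi_0=\frac\zeta{rd}.
\]
Note that $\psi_0$ does not depend on $t$. We claim that
\begin{equation}\label{cancel}
\cK-\cL\psi_0=(c\cdot\cE)n+\frac1{r^2}\Big[\frac{c\cdot(n-u)}d\,\zeta
+\frac\gamma{D_b}\Big(\frac{\gamma'}{D_b}n-a\Big)\Big].
\end{equation}
To see this, write $\psi_0=\gamma z/((rd)(rD_b))-u/(rd)$ and $e=1-a\cdot u$. From
$rd=r-z\cdot u$ and $rD_b=r-z\cdot b$ we get
\[
\cD z=da-Du,\qquad \cD(rd)=de-Dq^{-2},\qquad \cD(rD_b)=d\gamma'-D\gamma .
\]
Using $e-D\gamma/D_b=c\cdot(n-u)$, we find
\begin{align*}
r^2\cD\psi_0&=\frac{\gamma(da-Du)}{dD_b}-\frac{de-Dq^{-2}}{d^2}\zeta
-\frac{\gamma(d\gamma'-D\gamma)}{dD_b^2}n\\
&=\frac\gamma{D_b}\Big(a-\frac{\gamma'}{D_b}n\Big)-\frac{c\cdot(n-u)}d\zeta
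+r^2D\,\Pi\cE_T .
\end{align*}
As $\Pi$ is independent of $v$, we have $D(K\cdot\nabla_v)\psi_0=D\,\Pi\cE_S$.
Finally, $\cK-D\,\Pi\cE=(c\cdot\cE)n$. This proves \eqref{cancel}.

\step{3}{The cutoff.}

By \eqref{polar} and \eqref{basic}, $|\phi-\sqrt{D_b}|\lesssim\eta$. Let
\[
\chi=\chi_0\big(C_0(\theta^2+\eta^2)/D_b\big),\qquad \psi=\chi\psi_0 .
\]
If the absolute constant $C_0$ is large, then
\[
D_b\sim\phi^2\ \text{ and }\ \theta,\eta\le\phi/10\quad\text{on }
\operatorname{supp}\chi,\qquad\qquad
\phi\lesssim\theta+\eta\quad\text{where }\chi\ne1 .
\]
We will bound each term of
\begin{equation}\label{three}
\cK-\cL\psi=(1-\chi)\cK+\chi(\cK-\cL\psi_0)-(\cL\chi)\psi_0
\end{equation}
in the norm $\|\cdot\|$ by $C\sum_i\cK_i$. Splitting $n-u$ into its parts
orthogonal and parallel to $n$ gives
\begin{equation}\label{split}
|\xi\cdot(n-u)|\lesssim|\xi\times n|\theta+|\xi\cdot n|\theta^2 .
\end{equation}

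\emph{The first term.} By Lemma \ref{kernel}, \eqref{basic} and \eqref{split},
\[
\|\cK\|\lesssim\nu\phi\,\frac{G+\theta^2|B|}{q\theta^2r}
+\frac{\nu(\phi+\theta)}{q^2\theta^3r^2}.
\]
Suppose that $\chi\ne1$. If $\theta>\eta$, then $\phi\lesssim\theta$ and
$\nu\lesssim\theta/\varepsilon$, so $\|\cK\|\lesssim\cK_1+\cK_3$. If
$\theta\le\eta$, then we are in $\cN$, $\phi\lesssim\eta$ and $\omega\sim\nu$. In
that case the first summand is $\lesssim\cK_1+\cK_2$. The second is
$\lesssim\cK_3$ if $\phi\le\theta$, and $\lesssim\cK_4$ otherwise.

\emph{The second term.} The support of $\chi$ lies in $\cN\cap\{\phi\ge\eta\}$.
There $\omega\phi=\nu\eta$ and $\nu\lesssim\phi/\varepsilon$. By \eqref{polar},
$\gamma\lesssim\phi^2$ and $\gamma'\lesssim\eta^2$. Moreover,
\[
c\cdot n=1-\frac D{D_b}=\frac{(n-b)\cdot(a-b)-\gamma'}{D_b}=O(\eta/\phi),
\qquad c=(a-b)+(c\cdot n)b .
\]
Hence $|c\times n|\lesssim\eta$, and \eqref{split} gives
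\[
|c\cdot(n-u)|\lesssim\eta\theta,\qquad
\|\zeta\|\lesssim\frac{\nu\theta}\phi,\qquad
\|\psi_0\|\lesssim\frac\nu{r\theta\phi}.
\]
Since $\cE_S\perp n$, it follows that
$\|(c\cdot\cE)n\|\lesssim\cK_1+\cK_2+\cK_4$. The bracket in \eqref{cancel} has
norm $O(\nu)$, which produces $\cK_5$.

\emph{The third term.} On the support of $\chi$, the vector $\cD n$ is orthogonal
to $n$, and
\[
|\cD n|\lesssim(d\phi+D\theta)/r\lesssim\phi^2\theta/r .
\]
Thus $|\cD d|+|\cD D_b|\lesssim\phi^3\theta/r$ and
$|\cD\chi|\lesssim\phi\theta/r$. This gives $\|(\cD\chi)\psi_0\|\lesssim\cK_5$.
Next, $D|K\cdot\nabla_v\chi|\lesssim|K\cdot\nabla_vd|$, so Lemma \ref{kernel}
gives
\[
\|D(K\cdot\nabla_v\chi)\psi_0\|\lesssim
\frac\nu\phi\,\frac{G+\theta^2|B|}{qr}\lesssim\cK_1 .
\]

To finish, integrate \eqref{ibp} over $I$ and use \eqref{three}. For the endpoint
terms we have $\|d\,\psi\|\lesssim\theta/(\varepsilon r)$. The sphere integral in
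\eqref{ibp} involves only the initial data, and $\|D\psi\|\lesssim q/t$ there. Its
norm is therefore $O(L)$ at each time.
\end{proof}

\subsection{Space-time estimates from the symmetry}\label{secsym}

We use the following averaging principle, in the variables $(\tau,y)$ or
$(\tau,y,v)$. Let a function $h\ge0$ and a set $\Sigma$ be rotation invariant,
and let $A\subset\Sigma$. Suppose that every rotation which maps some point of
$A$ into $A$ has angle $O(\mu)$. Then
\begin{equation}\label{average}
\int_Ah\lesssim\min\{1,\mu\}\int_\Sigma h .
\end{equation}
Indeed, the average of $\mathbf 1_A$ over each orbit is $O(\min\{1,\mu\})$.

Fix dyadic sizes of $r$ and $\phi$. Let $S$ be the corresponding set of $(t,y)$
with $t\in I$, and let $S'$ be its image under \eqref{pallard}. On $S$,
\begin{equation}\label{near}
|X_\bot(t)-y_\bot|=r|n_\bot|\lesssim r\Phi .
\end{equation}
Put $\bar b=(0,0,b_3)$. Then $1-|\bar b|^2\sim\sigma^2$ and
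$|a-\bar b|\lesssim\sigma$. So \eqref{polar} gives $1-b_3a_3\lesssim\sigma^2$ and
$1-b_3n_3\lesssim\Phi^2$. Since
\[
\tau-b_3y_3=t-b_3X_3(t)-r(1-b_3n_3),
\]
the set $S'$ lies in a rotation invariant slab
\begin{equation}\label{thin}
\Sigma=\{\tau-b_3y_3\in J\},\qquad |J|\lesssim\Phi^2\ell,\qquad
\ell:=r+\frac{\sigma^2|I|}{\Phi^2}.
\end{equation}
Because $\sigma|I|\le\rho$ and $\sigma\le\Phi$,
\begin{equation}\label{ell}
\ell\,\min\{1,r\Phi/\rho\}\lesssim r .
\end{equation}

\begin{lemma}\label{Ltwo}
We have
\begin{equation}\label{L2F}
\int_SG^2\,dy\,dt\lesssim|I|\min\Big\{1,\frac{r\Phi}\rho\Big\}\lesssim\frac r\sigma,
\qquad \int_S\phi^2|B|^2\,dy\,dt\lesssim\frac r\sigma,
\end{equation}
\begin{equation}\label{L2f}
\int_S\Big(\int_{\jp v\sim q}f\,dv\Big)^2dy\,dt\lesssim q^2r .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $G$ follows from \eqref{cone} and \eqref{near}.

Suppose that $(\tau,y)$ and $(\tau,Ry)$ belong to $S'$, with vertex times $t$ and
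$t'$. Then $|t-t'|\lesssim r$, so $|X_\bot(t)-X_\bot(t')|\lesssim r\sigma$. By
\eqref{near}, $|RX(t)-X(t)|\lesssim r\Phi$. Thus \eqref{average} applies to $S'$
with $\mu=r\Phi/\rho$.

On $S'$ the time $\tau$ ranges over an interval of length $O(r+|I|)$. By
\eqref{pallard}, \eqref{average} and the $L^2$ bound,
\[
\int_S\phi^2|B|^2\,dy\,dt\lesssim(r+|I|)\min\{1,r/\rho\}\lesssim r/\sigma .
\]

If $\phi\le\sigma$, then \eqref{interp} with $\xi=n$ and \eqref{cone} bound the
left side of \eqref{L2f} by $Cq^2|I|r\sigma/\rho\le Cq^2r$. If $\phi>\sigma$, we
use \eqref{interp} with $\xi=\bar b$, followed by \eqref{pallard},
\eqref{average}, \eqref{thin} and \eqref{slab}. The resulting bound is
\[
Cq^2\phi^{-2}\Phi^2\ell\,\min\{1,r\Phi/\rho\},
\]
which is $O(q^2r)$ by \eqref{ell}.
\end{proof}

The particles in $\cN$ are aimed at $X(t)$, and a small rotation spoils their
aim. This leads to a better estimate.

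\begin{lemma}\label{mass}
Fix dyadic sizes of $r,q,\theta,\phi$. Let $M$ be the integral
$\int_I\iint g\,dt$ restricted to the intersection of this piece with $\cN$. Then
\begin{equation}\label{Mflux}
M\lesssim\frac{\ell}{q\phi^2}\min\Big\{1,\frac{r\kappa}\rho\Big\}
\end{equation}
for a number $\kappa$ which satisfies
\begin{equation}\label{kappa}
\kappa\lesssim\phi+\eta,\qquad
\kappa\lesssim L^3\theta^2w^2\min\{\phi+\eta,\sigma\}.
\end{equation}
Moreover,
\begin{equation}\label{Mvol}
M\lesssim|I|\,r^3\theta^2qQ^2(\phi/\Phi)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the image, in the variables $(\tau,y,v)$, of the part of the region of
integration where $g>0$. We may assume that $A$ is not empty.

We first check that $1-b_3u_3\gtrsim\Phi^2$ on $A$. By \eqref{polar},
$1-b_3u_3\gtrsim\sigma^2+|u-\bar b|^2$. This suffices unless $\phi/\sigma$ is
large. In that case $\theta\le\phi/10$ and $|n-a|\ge\phi$, so $|u-a|\ge\phi/2$
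and $|u-\bar b|\gtrsim\phi$.

Now apply \eqref{pallard}, then \eqref{average} with $h=q(1-b_3u_3)f$, and then
\eqref{thin} and \eqref{slab}. This gives \eqref{Mflux}, provided that every
rotation $R$ which maps a point of $A$ into $A$ has angle $O(r\kappa/\rho)$.

So let $(\tau,y,v)$ and $(\tau,Ry,Rv)$ belong to $A$, with vertex times $t$ and
$t'$. It suffices to show that $|RX(t)-X(t)|\lesssim r\kappa$. We have
$|t-t'|\lesssim r$ and
\begin{equation}\label{aim}
X(t)=y+(t-\tau)u+O(r\theta),\qquad X(t')=Ry+(t'-\tau)Ru+O(r\theta).
\end{equation}
Therefore
\[
RX(t)-X(t)=\int_{t'}^t(Ru-a(t''))\,dt''+O(r\theta).
\]
On $\cN$ we have $\theta\lesssim\phi+\eta$, and $a$ varies by $O(\eta)$ on $I$. So
the integrand is $O(\phi+\eta)$. Its horizontal part is $O(Q/q+\sigma)$, and the
left side is horizontal. Consequently
\begin{equation}\label{disp}
|RX(t)-X(t)|\lesssim\min\big\{r(\phi+\eta),\ r\theta+|t-t'|(Q/q+\sigma)\big\}.
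\end{equation}

Note also that Lemma \ref{volume} gives
$M\lesssim|I|r^3\lambda^2m\lesssim|I|r^3\theta^2qQ^2$. This is \eqref{Mvol}
whenever $\phi\gtrsim\sigma$. We now distinguish two cases, with a large absolute
constant $C_1$.

\medskip\noindent\textbf{Case 1.}\quad $q\le C_1w$.

\smallskip
Here $\sigma\lesssim Q/q$, so we may take $\kappa=\min\{\phi+\eta,\theta+Q/q\}$.
Since $1\lesssim\theta q\lesssim\theta w$,
\[
\phi+\eta\lesssim\theta^2w^2(\phi+\eta),\qquad
\theta+Q/q\lesssim\theta^2qQ\lesssim\theta^2w^2\sigma .
\]
This proves \eqref{kappa}. For each $t$, the direction $n$ lies in a cap of area
$O(\phi^2)$. Hence
\[
M\lesssim|I|r^3\phi^2q^3\theta^2\lesssim|I|r^3\theta^2qQ^2(\phi/\sigma)^2,
\]
which proves \eqref{Mvol} for $\phi\le\sigma$ as well.

\medskip\noindent\textbf{Case 2.}\quad $q>C_1w$.

\smallskip
Here $1-u_3^2=|u_\bot|^2+q^{-2}\lesssim\sigma^2/C_1^2$, whereas
$1-a_3^2\ge|a_\bot|^2\gtrsim\sigma^2$. So $|u_3|\ge1/2$, and on $I$ the function
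$u_3-a_3$ has a fixed sign and size $\gtrsim\sigma^2$. Also
$\sigma\lesssim|a-u|\lesssim\phi+\eta$. Thus $\phi\gtrsim\sigma$, and
\eqref{Mvol} holds.

From $u\cdot(n-u)=q^{-2}-d=O(\theta^2)$ we get
$|n_3-u_3|\lesssim\theta(\theta+\sigma)$. So the third components of the errors
in \eqref{aim} are $O(r\theta(\theta+\sigma))$. Since $R$ fixes third components,
subtracting the two relations gives
\[
\sigma^2|t-t'|\lesssim\Big|\int_{t'}^t(u_3-a_3)\,dt''\Big|
\lesssim r\theta(\theta+\sigma).
\]
If $\theta\le\sigma$, this yields $\sigma|t-t'|\lesssim r\theta$. If
$\theta>\sigma$, the same bound follows from $|t-t'|\lesssim r$. By \eqref{disp}
we may take $\kappa=\theta$. Finally,
\[
\theta\lesssim\theta^2P=L^3\theta^2Q^2\lesssim L^3\theta^2w^2\sigma,
\]
which proves \eqref{kappa}.
\end{proof}

\subsection{Estimating the radiation type terms}

In this subsection and the next, we fix dyadic sizes of $r,q,\theta,\phi$. We
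denote by $\mathcal I_i$ the contribution of this piece to
$\int_I\iint\cK_i\,g\,dt$.

By the Cauchy--Schwarz inequality, Lemma \ref{Ltwo} and
$\sigma^{-1}\lesssim L^3Q$,
\begin{equation}\label{I1}
\mathcal I_1\lesssim\frac1{\varepsilon qr}\Big(\frac r\sigma\Big)^{1/2}(q^2r)^{1/2}
\lesssim L^2\varepsilon^{-1}Q^{1/2}.
\end{equation}

On the piece, $\int g\,dv\lesssim q^3\theta^2$. Hence the square of the $L^2(S)$
norm of $\int\mathbf 1_{\cN}\,g\,dv$ is $O(q^3\theta^2M)$. By \eqref{L2F},
\eqref{Mflux} and \eqref{ell},
\[
\mathcal I_2\lesssim\frac{\omega\phi}{q\theta^2r}
\Big(|I|\min\Big\{1,\frac{r\Phi}\rho\Big\}\cdot
\frac{q^2\theta^2\ell\,r\kappa}{\phi^2\rho}\Big)^{1/2}
\lesssim\frac\omega\theta\Big(\frac{\kappa|I|}\rho\Big)^{1/2}.
\]
Now \eqref{kappa}, \eqref{omega} and \eqref{hyp} give
\begin{equation}\label{I2}
\mathcal I_2\lesssim L^{3/2}\eta w\Big(\frac{\sigma|I|}\rho\Big)^{1/2}
\lesssim L^2\varepsilon^{5/2}Q .
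\end{equation}

\subsection{Estimating the Coulomb type terms and the endpoint term}

\step{1}{The estimate of $\mathcal I_3$ and of the endpoint term.}

At a fixed time, \eqref{vol} and \eqref{cone} show that the integral of $g$ over
the piece is
\[
\lesssim\min\{r^3\phi^2q^3\theta^2,\ (q\theta^2)^{-1}\}.
\]
If $\phi\lesssim\theta$, the geometric mean with weights $2/3$ and $1/3$ is
$O(r^2\theta^2q^{5/3})$. For any $\phi$, the mean with weights $1/3$ and $2/3$ is
$O(rq^{1/3}\theta^{-2/3})$. So on the piece,
\begin{equation}\label{I3}
\mathcal I_3\lesssim L,\qquad
\iint\frac{\theta g}{\varepsilon r}\lesssim\varepsilon^{-1}P^{1/3}
=L\varepsilon^{-1}Q^{2/3}.
\end{equation}

\step{2}{The estimate of $\mathcal I_4$.}

By \eqref{Mflux} and the definition of $\ell$, we have $M\lesssim M_1+M_2$, where
\[
M_1=\frac r{q\phi^2}\Big(\frac{r\kappa}\rho\Big)^{1/2},\qquad
M_2=\frac{\sigma^2|I|}{\Phi^2q\phi^2}\,\frac{r\kappa}\rho .
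\]
Suppose that also $M\lesssim M_0:=|I|r^3Y$ for some number $Y$. Then
$M\lesssim M_0^{1/3}M_1^{2/3}+M_0^{1/2}M_2^{1/2}$. Using $|I|/\rho\le1/\sigma$,
we obtain
\begin{equation}\label{Mr}
\frac M{r^2}\lesssim\Big(\frac{\kappa Y}{\sigma q^2\phi^4}\Big)^{1/3}
+\frac{\sigma|I|}{\Phi\phi}\Big(\frac{\kappa Y}{\rho q}\Big)^{1/2}.
\end{equation}
By \eqref{Mvol} we may take $Y=\theta^2qQ^2(\phi/\Phi)^2$. Since
$q\theta\gtrsim1$ and $\phi\le\Phi$,
\[
\mathcal I_4\lesssim\frac{\omega\phi}{q^2\theta^3}\,\frac M{r^2}
\lesssim\omega\Big(\frac{\kappa\phi\,Q^2}{\sigma\Phi^2}\Big)^{1/3}
+\omega\,\frac{\sigma\kappa^{1/2}}\Phi\,\frac{Q|I|}{\rho^{1/2}} .
\]
By \eqref{kappa}, $\kappa\phi\lesssim\Phi^2$ and
$\sigma^2\kappa/\Phi^2\lesssim\min\{\phi+\eta,\sigma\}$. Hence \eqref{omega} and
\eqref{hyp} give
\begin{equation}\label{I4}
\mathcal I_4\lesssim Q^{2/3}+\eta Q|I|^{1/2}\Big(\frac{\sigma|I|}\rho\Big)^{1/2}
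\lesssim Q^{2/3}+L\varepsilon^{5/2}Q .
\end{equation}

\step{3}{The estimate of $\mathcal I_5$.}

Here $\phi\gtrsim\eta$, so $\kappa\lesssim\phi$ and
$\nu\lesssim\min\{\phi/\varepsilon,\Phi\}$. We take $Y=\phi^2m$ in \eqref{Mr},
where $m$ is now the supremum over the piece of the measure in
Lemma \ref{volume}. By \eqref{vol}, $m\lesssim\min\{q^3,qQ^2\}\le q^2Q$.
Therefore
\[
\mathcal I_5\lesssim\frac{\nu M}{r^2}
\lesssim\frac1\varepsilon\Big(\frac Q\sigma\Big)^{1/3}
+\sigma|I|\Big(\frac m{\rho q}\Big)^{1/2}.
\]
If $r\Phi\gtrsim\rho$, then $\ell\lesssim r$ by \eqref{ell}. In that case
$M\lesssim M_1$, and the last term can be omitted. Otherwise \eqref{near} gives
$|y_\bot|\ge\rho/2$ on the piece, so $m\lesssim L^2qQ/\rho$ by \eqref{angmom}.
Since $Q/\sigma=4w\le4P$ and $\sigma|I|\le\rho$, in both cases
\begin{equation}\label{I5}
\mathcal I_5\lesssim L\varepsilon^{-1}Q^{2/3}+LQ^{1/2}.
\end{equation}

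\subsection{Summation}

For $r\le1$, all the kernels in Lemma \ref{reduction} are
$O(\varepsilon^{-1}PQ^{10}r^{-2})$ by \eqref{boot}. Also $\int g\,dv\lesssim PQ^2$.
So the region $r\le Q^{-30}$ contributes $O(1)$.

In the remaining region we have $Q^{-30}\le r\le L$, $1\le q\le P$ and
$P^{-1}\lesssim\theta,\phi\lesssim1$. It is therefore covered by $O(\log^4L)$
dyadic pieces. By \eqref{param}, $\varepsilon^{-1}Q^{2/3}=\varepsilon^3Q$. So each
of the bounds \eqref{I1}, \eqref{I2}, \eqref{I3}, \eqref{I4} and \eqref{I5} is
$O(L^2\varepsilon^{5/2}Q)$. Lemma \ref{reduction} now yields
\[
\|V(t_+)-V(t_-)\|\lesssim L^2(\log L)^4\varepsilon^{5/2}Q
\lesssim L^3\varepsilon^{5/2}Q .
\]
This proves Proposition \ref{key}, and with it Theorem \ref{main}.\qed

\end{document}
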